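\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title{On Littlewood's estimate for the zeta function \\ at many points of the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann zeta-function, large values, bandlimited approximations, generalized primes}

\begin{abstract}
Assume the Riemann hypothesis. If $t_1,\dots,t_R\in[T,T+H]$ are $1$-separated and $R\le(\log T/\log H)^2$, we show that the geometric mean of the numbers $|\zeta(\frac12+it_j)|$ is at most $2^{\log T/(\log(R\log^2T)-O(1))}$. Thus, in any interval of length $\exp((\log T)^{o(1)})$ at height $T$, the constant $\frac12\log2$ of Chandee and Soundararajan can be lowered to $\frac14\log 2+o(1)$ outside $\log^2T$ unit intervals. For $R=1$ we obtain $|\zeta(\frac12+it)|\le 2^{\log t/(2\log\log t-4)}$ for large $t$, which reduces the second-order term of Carneiro and Milinovich. The proofs apply to a class of generalized prime systems. In that class the main term and the exponent in the range of $R$ are optimal, and $4$ cannot be replaced by $3.985$.
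\end{abstract}

\maketitle

\section{Introduction}
Littlewood \cite{Li} deduced from the Riemann hypothesis (RH) that $\log|\zeta(\frac12+it)|$ is at most a constant multiple of $\log t/\log\log t$ for large $t$. Following work of Soundararajan \cite{So}, Chandee and Soundararajan \cite{CS} obtained the constant $\frac12\log2+o(1)$, which is still the best known; see \cite[\S1]{Ch}. Carneiro and Milinovich \cite[Theorem 1]{CM} then proved on RH that, for $t\ge10$ and $x\ge2$,
\begin{equation}\label{CM1}
\log\big|\zeta(\tfrac12+it)\big|\le\re\sum_{n\le x}\frac{\Lambda(n)}{n^{1/2+it}\log x}\,F\!\left(\frac{\log(x/n)}{\log x}\right)+\log2\cdot\frac{\log t}{\log x}+O\!\left(\frac{\sqrt x\log x}{t}+1\right),
\end{equation}
where $F(u)=\int_0^\infty\sinh(2uy)\cosh^{-2}y\dd y$. From this they derived an asymptotic expansion whose first two terms amount to
\begin{equation}\label{CM2}
\log\big|\zeta(\tfrac12+it)\big|\le\frac{\log2\cdot\log t}{2\log\log t-c+o(1)},\qquad c=2+4\log2=4.7725\ldots.
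\end{equation}
(A proof of RH has recently been announced, see \cite{Pi}. We keep it as a hypothesis.)

\smallskip

In this paper we strengthen \eqref{CM2} to a bound for the mean of $R$ arbitrarily chosen, well-spaced values, in which $2\log\log t$ becomes $2\log\log t+\log R$. This lowers the leading constant as soon as $R$ is a power of $\log t$. We also bring $c$ below $4$, and we determine how far arguments of this type can go.

\smallskip

We begin by introducing a free parameter into \eqref{CM1}. Let $\alpha$ be a finite signed measure with compact support in $[0,\infty)$, and let $A(\beta)=\int e^{-\beta w}\dd\alpha(w)$. We call $\alpha$ \emph{admissible} if $A(0)=1$ and $A>0$ on $[-1,1]$. For $x\ge2$ write $L=\log x$, $E_\beta=\frac12\big(x^{\beta/2}A(\beta)+x^{-\beta/2}A(-\beta)\big)$ and $y_+=\max(y,0)$, and define
\begin{align*}
W(\xi)&=\int_0^1\!\iint\frac{\sinh\big(\beta(L-\xi-w-w')_+\big)}{2E_\beta^2}\dd\alpha(w)\dd\alpha(w')\dd\beta,\\
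K&=\int_0^1\!\iint\frac{e^{-\beta|w-w'|}+e^{-\beta|L-w-w'|}}{4E_\beta^2}\dd\alpha(w)\dd\alpha(w')\dd\beta.
\end{align*}

\begin{theorem}\label{T1}
Assume RH and let $\alpha$ be admissible. For $t\ge10$ and $x\ge2$,
\[
\log\big|\zeta(\tfrac12+it)\big|\le\re\sum_{n\le x}\frac{\Lambda(n)}{n^{1/2+it}}\,W(\log n)+K\log t+O_\alpha\!\left(\frac{\sqrt x}{t}+1\right).
\]
\end{theorem}

The unit mass $\alpha=\delta_0$ gives back \eqref{CM1}; compare \cite[\S3]{CM}. We say that points are \emph{$\Delta$-separated} if any two of them differ by at least $\Delta$. The next theorem is the main result of the paper.

\begin{theorem}\label{T2}
Assume RH. There are absolute constants $C$, $\Delta$, $T_0$ and $c<4$ with the following properties. Let $T\ge T_0$ and $2\le H\le T$, and let $t_1,\dots,t_R\in[T,T+H]$ be $1$-separated.
\begin{itemize}
\item[(i)] With $R^*=\min\{R,(\log T/\log H)^2\}$, we have
\begin{equation}\label{main}
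\frac1R\sum_{j=1}^R\log\big|\zeta(\tfrac12+it_j)\big|\le\frac{\log2\cdot\log T}{\log(R^*\log^2T)-C}.
\end{equation}
\item[(ii)] If the points are $\Delta$-separated and $R\le\Delta^{-1}(\log T/\log H)^2$, then \eqref{main} holds with $c$ in place of $C$.
\end{itemize}
In particular, taking $R=1$ and $H=2$, for all sufficiently large $t$ we have
\begin{equation}\label{pointwise}
\log\big|\zeta(\tfrac12+it)\big|\le\frac{\log2\cdot\log t}{2\log\log t-c},\qquad c<4.
\end{equation}
\end{theorem}

\begin{corollary}\label{C3}
Assume RH. Fix $0<\theta<1$ and $0\le r<2-2\theta$. For every large $T$, the inequality
\[
\log\big|\zeta(\tfrac12+it)\big|\le\frac{\log2}{2+r}\,\frac{\log T}{\log\log T}
\]
holds throughout $[T,\,T+\exp((\log T)^\theta)]$, except in $O((\log T)^r)$ intervals of length one.
\end{corollary}

\noindent{\sc Remarks.}

(i) By \eqref{pointwise}, the coefficient $\frac12\log2+\log^22=0.8270\ldots$ of $\log t/(\log\log t)^2$ in \cite[Theorem 2]{CM} can be replaced by a number smaller than $\log2=0.6931\ldots$.

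(ii) For values of the size considered in Corollary \ref{C3}, the main theorem of \cite{So} bounds the measure of the exceptional set in $[T,2T]$ by a power of $T$. This says nothing about a given interval of length $T^{o(1)}$.

\smallskip

One would like to lower the leading constant at every single point, and to replace $R^*$ by $R$ in \eqref{main}. We achieve neither for $\zeta$. We show instead that neither follows from the two facts on which the proofs rest, namely that the primes and the zeros are counted with non-negative weights in the explicit formula.

To make this precise, let $\mathrm d\psi$ be a positive measure on $(1,\infty)$ such that
\[
D(z)=\int_1^\infty y^{-1/2-z}\big(\mathrm d\psi(y)-\mathrm dy\big)
\]
converges absolutely for $\re z>\frac12$. We write $\psi\in\cB$ if $D$ extends holomorphically to $\re z>0$ and satisfies there
\begin{equation}\label{class}
\re D(z)\le\tfrac12\log|z+2|+M,
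\end{equation}
where $M$ is an absolute constant to be fixed in a moment. We then put
\[
U(t)=\int_0^1\re D(\beta+it)\dd\beta\in[-\infty,\infty).
\]
If $\psi$ is Chebyshev's function and $s=\frac12+z$, then $D(z)=-\frac{\zeta'}{\zeta}(s)-\frac1{s-1}$, and by \cite[Chapter 12]{Da}
\[
\re D(z)=\frac12\re\frac{\Gamma'}{\Gamma}\Big(\frac s2+1\Big)-\frac12\log\pi-\sum_\rho\re\frac1{s-\rho}.
\]
So RH and Stirling's formula give \eqref{class} with some $M\ge1$, which we now fix. In this case $\log|\zeta(\frac12+it)|=U(t)+O(1)$ for $t\ge1$. We shall prove Theorems \ref{T1} and \ref{T2} for $U$, uniformly in $\psi\in\cB$. In this generality Theorem \ref{T2} is essentially sharp.

\begin{theorem}\label{T4}
The following statements hold as $T\to\infty$.
\begin{itemize}
\item[(i)] Let $c_1=\gamma+\log2\pi+\frac\pi2=3.9858\ldots$, where $\gamma$ is Euler's constant, and fix $c'<c_1$. There is $\psi\in\cB$ with
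\[
U(T)\ge\frac{\log2\cdot\log T}{2\log\log T-c'}.
\]
\item[(ii)] For $1\le R\le\log^2T$ there are $\psi\in\cB$ and $1$-separated points $t_1,\dots,t_R\in[T,T+4\log^3T]$ with
\[
\min_jU(t_j)\ge\frac{\log2\cdot\log T}{\log(R\log^2T)+O(1)}.
\]
\item[(iii)] Fix $0<\theta\le1$ and $r\ge0$, and let $H=\exp((\log T)^\theta)$ and $R=\lfloor(\log T)^r\rfloor$. Then
\[
\sup\ \frac1R\sum_{j=1}^RU(t_j)=\left(\frac{\log2}{2+\min\{r,\,2-2\theta\}}+o(1)\right)\frac{\log T}{\log\log T},
\]
the supremum being over $\psi\in\cB$ and $1$-separated $t_1,\dots,t_R\in[T,T+H]$.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{T1} follows the plan of \cite{CM}, with a larger family of minorants. Theorem \ref{T2} combines it with the method of Hal\'asz, Tur\'an and Montgomery \cite{HT,Mo}. The gain comes from the fact that RH is much more powerful at the small heights $t_j-t_k$ than at the heights $t_j$. The examples in Theorem \ref{T4} are continuous systems of Beurling primes with oscillating density, in the spirit of Diamond, Montgomery and Vorhauer \cite{DMV}. For part (iii) we borrow a lattice from Bennett and Peikert \cite{BP}.

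\section{Preliminary lemmas}
In Sections 2--4 we let $\psi\in\cB$. Implied constants may depend on $\alpha$, but not on $\psi$. On $(0,\infty)$ we use the measures
\[
\mathrm d\varpi(\xi)=e^{-\xi/2}\dd\psi(e^\xi),\qquad\mathrm d\varpi_0(\xi)=\mathrm d\varpi(\xi)-e^{\xi/2}\dd\xi,
\]
so that $D(z)=\int e^{-z\xi}\dd\varpi_0(\xi)$ for $\re z>\frac12$. For the ordinary primes, $\varpi$ has mass $\Lambda(n)/\sqrt n$ at $\log n$. By \eqref{class},
\begin{equation}\label{mass}
\int e^{-\xi}\dd\varpi(\xi)=D(1)+2\ll1,
\end{equation}
and hence $D(z)\ll1$ for $\re z\ge1$. We write $h_\beta(u)=\beta/(\beta^2+u^2)$ and $\omega(u)=\frac12\log|2+iu|+M$.

\subsection{Explicit formula}
The following lemma takes the place of the Guinand--Weil formula, with $\mu$ in the role of the zeros.

\begin{lemma}\label{EF}
There is a positive measure $\mu$ on $\R$ with $\mu([u,u+1])\ll\log(2+|u|)$ and
\begin{equation}\label{poisson}
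\re D(\beta+it)=\tfrac12\log|2+\beta+it|+M-\int h_\beta(u-t)\dd\mu(u)\qquad(\beta>0,\ t\in\R).
\end{equation}
Let $g$ be continuous and compactly supported, with $g(-\xi)=\overline{g(\xi)}$, and suppose that $m(u)=\int g(\xi)e^{iu\xi}\dd\xi$ is $O_g((1+|u|)^{-2})$ for $|\im u|\le1$. Then
\begin{equation}\label{explicit}
\int m(u-t)\dd\mu(u)=\frac1\pi\int m(u)\,\omega(t+u)\dd u-2\re\int g(\xi)e^{-it\xi}\dd\varpi_0(\xi).
\end{equation}
\end{lemma}

\begin{proof}
The function $Z(z)=\frac12\log(z+2)+M-D(z)$ has non-negative real part for $\re z>0$, and $Z(\beta)=o(\beta)$ as $\beta\to\infty$. Herglotz's theorem gives \eqref{poisson}, and the case $\beta=1$ gives the bound for $\mu$. From \eqref{poisson} and the Schwarz--Pick inequality $|Z'(z)|\le\re Z(z)/\re z$, we get $D(z)\ll_\varepsilon\log(2+|z|)$ for $\re z\ge\varepsilon>0$. We may therefore shift the contour and apply Fourier inversion to obtain
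\[
\int m(u)D(\varepsilon+it+iu)\dd u=\int m(u-i)D(1+\varepsilon+it+iu)\dd u=2\pi\int g(\xi)e^{-(\varepsilon+it)\xi}\dd\varpi_0(\xi).
\]
Now take \eqref{poisson} at the point $\varepsilon+i(t+u)$ and integrate it against the real function $m(u)/\pi$. As $\varepsilon\to0$, the convolution $m*h_\varepsilon/\pi$ tends to $m$ and remains $O_g((1+|u|)^{-2})$. So \eqref{explicit} follows by dominated convergence.
\end{proof}

\subsection{Bandlimited minorants}
Let $\alpha$ be admissible and supported in $[0,B]$. Put
\[
E(u)=\int\cos\big((\tfrac12L-w)u\big)\dd\alpha(w),\qquad m_\beta(u)=h_\beta(u)\left(1-\frac{E(u)^2}{E_\beta^2}\right)\qquad(0<\beta\le1).
\]
Since $E(\pm i\beta)=E_\beta\asymp x^{\beta/2}$, the function $m_\beta$ is entire, and it decays like $|u|^{-2}$ in horizontal strips. On $\R$ we have
\begin{equation}\label{minor}
m_\beta\le h_\beta\qquad\text{and}\qquad|m_\beta|\ll h_\beta.
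\end{equation}
For $\alpha=\delta_0$ this is the extremal minorant of \cite{CCM,CLV} used in \cite{CM}. Replacing the cosine by another entire function is a familiar device in weighted extremal problems; see \cite{CL}.

\begin{lemma}\label{FT}
We have $m_\beta(u)=\int g_\beta(\xi)e^{iu\xi}\dd\xi$, where $g_\beta$ is real, even, continuous and compactly supported. Moreover, for $\xi\ge0$,
\[
\int_0^1\big(\tfrac12-g_\beta(0)\big)\dd\beta=K,\qquad2\int_0^1g_\beta(\xi)\dd\beta=W(\xi)+O\big(\mathbf 1_{[0,2B]}(\xi)\big).
\]
\end{lemma}

\begin{proof}
We have $h_\beta(u)=\frac12\int e^{-\beta|\xi|}e^{iu\xi}\dd\xi$ and $E(u)^2=\int e^{iuy}\dd\nu(y)$, where
\[
\nu=\frac14\iint\sum_\pm\big(\delta_{\pm(L-w-w')}+\delta_{\pm(w-w')}\big)\dd\alpha(w)\dd\alpha(w').
\]
Hence $g_\beta(\xi)=\frac12e^{-\beta|\xi|}-\frac12E_\beta^{-2}\int e^{-\beta|\xi-y|}\dd\nu(y)$, and $\xi=0$ gives the first formula. Since $E_\beta^2=\int e^{\beta y}\dd\nu(y)$, for $\xi\ge0$ this can be written as
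\[
g_\beta(\xi)=E_\beta^{-2}\int\sinh\big(\beta(y-\xi)_+\big)\dd\nu(y).
\]
The masses at $y=L-w-w'$ produce $W$, and all the others lie in $y\le2B$.
\end{proof}

\subsection{Sums over primes}
For $\Delta$-separated points $t_1,\dots,t_R$ in an interval of length $H\ge2$, with $\Delta\ge1$, let
\[
P(\xi)=\frac1R\sum_{j=1}^Re^{-it_j\xi}.
\]
The next lemma is a conditional Hal\'asz--Montgomery inequality for the primes; compare \cite[Lemma 11]{MR}.

\begin{lemma}\label{HM}
Let $\Phi\ge0$ be a $C^2$ function supported in $[-V,V]$, and let $I_\Phi=\int\Phi(v)e^{-v/2}\dd v$. For $Y\ge V$,
\[
\int\Phi(Y-\xi)\,|P(\xi)|\dd\varpi(\xi)\le\frac{e^{Y/2}}{\sqrt R}\Big(I_\Phi+O_\Phi(\Delta^{-2})\Big)+O_\Phi\big(e^{Y/4}\sqrt{\log H}\big).
\]
\end{lemma}

\begin{proof}
Apply \eqref{explicit} with $g(\xi)=\vartheta\,\Phi(Y-\xi)+\overline\vartheta\,\Phi(Y+\xi)$, for $\vartheta=1$ and $\vartheta=i$. On the real line $m(u)\ll_\Phi(1+|u|)^{-2}$, uniformly in $Y$. Thus, for real $t$,
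\[
\int\Phi(Y-\xi)e^{-it\xi}\dd\varpi(\xi)=e^{(1/2-it)Y}\int\Phi(v)e^{-v/2+itv}\dd v+O_\Phi\big(\log(2+|t|)\big).
\]
The integral on the right is $O_\Phi(t^{-2})$. Taking first $t=0$ and then $t=t_j-t_k$, we find that
\begin{align*}
\int\Phi(Y-\xi)\dd\varpi(\xi)&=e^{Y/2}I_\Phi+O_\Phi(1),\\
\int\Phi(Y-\xi)\,|P(\xi)|^2\dd\varpi(\xi)&=\frac{e^{Y/2}}R\Big(I_\Phi+O_\Phi(\Delta^{-2})\Big)+O_\Phi(\log H).
\end{align*}
Since $\varpi$ is positive, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}
Let $t\ge10$ and $0<\beta\le1$. We have $\omega(t+u)=\frac12\log t+O(\log(2+|u|))$ and $\int h_\beta(u)\log(2+|u|)\dd u\ll1$. By \eqref{minor},
\[
\frac1\pi\int m_\beta(u)\,\omega(t+u)\dd u=g_\beta(0)\log t+O(1).
\]
Replacing $h_\beta$ by its minorant $m_\beta$ in \eqref{poisson} and using \eqref{explicit}, we get
\[
\re D(\beta+it)\le\big(\tfrac12-g_\beta(0)\big)\log t+2\re\int g_\beta(\xi)e^{-it\xi}\dd\varpi_0(\xi)+O(1).
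\]
We integrate over $0<\beta\le1$ and apply Lemma \ref{FT}, whose error term contributes $O(1)$ by \eqref{mass}. Since $E_\beta^2\asymp x^\beta$, the function $W$ and its Lipschitz constant are $O(1)$ on $[0,\infty)$, and $W(\xi)=0$ for $\xi\ge L$. An integration by parts gives $\int_0^LW(\xi)e^{\xi/2-it\xi}\dd\xi\ll\sqrt x/t$. Therefore
\begin{equation}\label{ineq}
U(t)\le\re\int W(\xi)e^{-it\xi}\dd\varpi(\xi)+K\log t+O\!\left(\frac{\sqrt x}t+1\right).
\end{equation}
For Chebyshev's function this is Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T2}}

\subsection{Setup}
To the measure $\alpha$ we attach
\[
G(v)=\iint(v-w-w')_+\dd\alpha(w)\dd\alpha(w'),\qquad J=\iint\min(w,w')\dd\alpha(w)\dd\alpha(w'),
\]
\[
I=\int_0^\infty|G(v)|\,e^{-v/2}\dd v,\qquad c(\alpha)=2+2J+2\log I.
\]
Note that $G(v)\ll v$ for $v\ge0$, and that $I\ge\int_0^\infty G(v)e^{-v/2}\dd v=4A(\frac12)^2>0$.

\begin{lemma}\label{AS}
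For large $L$ and $0\le v\le L$,
\[
K=\frac{\log2}L+\frac{2J\log2}{L^2}+O\Big(\frac1{L^3}\Big),\qquad W(L-v)=\frac{2\log2}{L^2}\,G(v)+O\Big(\frac{(1+v)^3}{L^3}\Big).
\]
\end{lemma}

\begin{proof}
Let $a=\int w\dd\alpha(w)$, $d=\iint|w-w'|\dd\alpha(w)\dd\alpha(w')$ and $L'=L-2a$, so that $2a-d=2J$. On $[-1,1]$ we have $A(\beta)=e^{-a\beta}(1+O(\beta^2))$ and $A(\beta)\asymp1$. Hence $E_\beta^{-2}=\cosh^{-2}(\beta L'/2)\,(1+O(\beta^2))$. We use the integrals
\[
\int_0^\infty\frac{1+e^{-y}}{4\cosh^2(y/2)}\dd y=\int_0^\infty\frac{y}{4\cosh^2(y/2)}\dd y=\log2.
\]
They give
\[
K=\int_0^1\frac{1+e^{-\beta L'}-d\beta+O(\beta^2)}{4\cosh^2(\beta L'/2)}\dd\beta=\frac{\log2}{L'}-\frac{d\log2}{L'^2}+O\Big(\frac1{L^3}\Big),
\]
which is the first formula. For $v\le L/2$ the second follows in the same way, because $\sinh\beta y=\beta y+O(\beta^3v^3e^{\beta L/2})$ when $0\le y\le v$. For $v>L/2$ it follows from $W\ll1$.
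\end{proof}

\subsection{Choosing $x$}
Write $Q=\log T$ and $L_0=\log(R^*Q^2)$, and take
\[
x=R^*Q^2/I^2.
\]
As $1\le R^*\ll Q^2$, we have $L=L_0-2\log I\asymp\log Q$. The definition of $R^*$ ensures that $\sqrt{x/R}\ll Q$ and $x^{1/4}\sqrt{\log H}\ll Q$. We apply Lemma \ref{HM} with $Y=L-k$ and a fixed $\Phi\ge\mathbf 1_{[0,1]}$, or \eqref{mass} when $L-k$ is bounded, and obtain
\begin{equation}\label{block}
\int_{[L-k-1,\,L-k]}|P(\xi)|\dd\varpi(\xi)\ll Q\,e^{-k/4}\qquad(0\le k\le L).
\end{equation}
Now average \eqref{ineq} over $t=t_1,\dots,t_R$, noting that $\log t_j=Q+O(1)$. By Lemma \ref{AS} and \eqref{block},
\begin{equation}\label{average}
\frac1R\sum_{j=1}^RU(t_j)\le\frac{Q\log2}{L}+\frac{2\log2}{L^2}\,(JQ+\Sigma)+O\Big(\frac Q{L^3}\Big),\qquad\Sigma=\int_{(0,L]}|G(L-\xi)|\,|P(\xi)|\dd\varpi(\xi).
\end{equation}
The error term also absorbs the difference between $U(t)$ and $\log|\zeta(\frac12+it)|$. By \eqref{block} we have $\Sigma\ll Q$, so the right-hand side is $Q\log2/L_0+O(Q/L_0^2)$. Taking $\alpha=\delta_0$, we obtain part (i).

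\smallskip

In part (ii) we have $R^*=R$, so that $\sqrt{x/R}=Q/I$ and $x^{1/4}\sqrt{\log H}\ll Q\Delta^{-1/4}$. Let $\varepsilon>0$. By \eqref{block} we may fix $V$ so that the range $\xi\le L-V$ contributes at most $\varepsilon Q$ to $\Sigma$. We then fix a compactly supported $C^2$ function $\Phi\ge|G|\mathbf 1_{[0,V]}$ with $I_\Phi\le(1+\varepsilon)I$. Lemma \ref{HM} with $Y=L$ gives
\[
\Sigma\le\big(1+2\varepsilon+O_\Phi(\Delta^{-1/4})\big)Q\le(1+3\varepsilon)Q,
\]
once $\Delta$ is large in terms of $\alpha$ and $\varepsilon$. For large $T$ the right-hand side of \eqref{average} is then at most
\[
Q\log2\left(\frac1{L_0}+\frac{c(\alpha)+7\varepsilon}{L_0^2}\right)\le\frac{Q\log2}{L_0-c(\alpha)-7\varepsilon}.
\]
So part (ii) holds with any $c>c(\alpha)$.

\subsection{Choosing $\alpha$}
The choice $\alpha=\delta_0$ has $J=0$ and $I=4$, and gives the constant in \eqref{CM2}. We do better with
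\[
\alpha_\kappa=(1+\kappa)\,\tfrac12e^{-w/2}\dd w-\kappa\,\delta_0,
\]
where $\kappa>0$ is small. Here $J=(1+\kappa)^2$ and $4A(\frac12)^2=(1-\kappa)^2$, while
\[
G(v)=\kappa^2v-2\kappa(1+\kappa)\big(v-2+2e^{-v/2}\big)+(1+\kappa)^2\big(v-4+(v+4)e^{-v/2}\big).
\]
For $v>0$ we have $v-2+2e^{-v/2}\asymp\min(v,v^2)$ and $v-4+(v+4)e^{-v/2}\asymp\min(v,v^3)$. So $G(v)$ can be negative only when $v\ll\kappa$, and there $G(v)\ll\kappa^3$. Hence $I=(1-\kappa)^2+O(\kappa^4)$, and
\[
c(\alpha_\kappa)=2+2(1+\kappa)^2+4\log(1-\kappa)+O(\kappa^4)=4-\tfrac43\kappa^3+O(\kappa^4).
\]
Fix $\kappa<\frac12$ with $c(\alpha_\kappa)<4$, and let $\alpha$ be the image of $\alpha_\kappa$ under $w\mapsto\min(w,B)$. It is admissible, since $A(0)=1$ and $A(\beta)\ge\frac13(1+\kappa)-\kappa>0$ for $\beta\le1$. By dominated convergence $c(\alpha)<4$ for large $B$. This proves Theorem \ref{T2}. \qed

\subsection{Proof of Corollary \ref{C3}}
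Take a maximal $1$-separated set of points at which the inequality fails, and suppose that it has $R\ge1$ elements. By \eqref{main}, $R^*\le e^CQ^r$. For large $T$ this is less than $Q^{2-2\theta}=(Q/\log H)^2$. Hence $R=R^*\le e^CQ^r$, and $2R$ unit intervals cover the exceptional set. \qed

\section{Proof of Theorem \ref{T4}}

\subsection{Constructing elements of $\cB$}
We keep the notation $Q=\log T$, take $T$ large, and write $\widetilde a(z)=\int_0^\infty a(\xi)e^{-z\xi}\dd\xi$.

\begin{lemma}\label{crit}
Let $\cF=-\cF$ be a finite $Q$-separated set of real numbers $\lambda$ with $|\lambda|\ge Q$. Let $a_\lambda=a_{-\lambda}$ be real continuous functions of polynomial growth on $[0,\infty)$ such that
\[
\varrho(\xi):=1+Qe^{-\xi/2}\sum_{\lambda\in\cF}a_\lambda(\xi)e^{i\lambda\xi}\ge0.
\]
Suppose that, for $\re z>0$, we have $Q\re\widetilde a_\lambda(z)\le\frac12\log|\lambda|$, and that $\widetilde a_\lambda(z)\ll|z|^{-2}$ when $|z|\ge Q/2$, uniformly in $\lambda$ and $T$. Then $\mathrm d\psi(y)=\varrho(\log y)\dd y$ defines an element of $\cB$, and
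\[
U(\lambda)=Q\int_0^1\widetilde a_\lambda(\beta)\dd\beta+O(1)\qquad(\lambda\in\cF).
\]
\end{lemma}

\begin{proof}
We have $D(z)=Q\sum_\lambda\widetilde a_\lambda(z-i\lambda)$, which is holomorphic for $\re z>0$. The terms with $|\im z-\lambda|\ge Q/2$ add up to $O(1/Q)$. There is at most one other term, and for it $|\lambda|\le2|z+2|$. Since $M\ge1$, both assertions follow.
\end{proof}

By a \emph{profile} we mean a real function $b\in C_c^\infty(\R)$ whose transform $\phi(z)=\int b(v)e^{-zv}\dd v$ satisfies $|\phi|\le1$ on the imaginary axis. Let $b$ be a profile supported in $[-B,B]$, let $L$ be large, and put
\[
s(\xi)=b(\xi-L),\qquad S(z)=\widetilde s(z)=e^{-Lz}\phi(z).
\]
For $\re z>0$ we have $|S(z)|\le\|b''\|_1|z|^{-2}$, and $|S(z)|<1$ by the maximum principle. Hence
\begin{equation}\label{half}
\re\frac{\tau S(z)}{1+\tau S(z)}\le\frac12\qquad(\re z>0,\ 0<\tau\le1).
\end{equation}
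The convolution power $s^{*j}$ vanishes for $\xi<j(L-B)$, and $|s^{*j}|\le\int|\phi(iy)|\dd y\ll1$. So $\sum_{j\ge1}|s^{*j}(\xi)|\ll\xi$. Finally, suppose that $\phi(0)=1$. Then for $0\le\beta\le1$ we have $S(\beta)=e^{-(L-\phi'(0))\beta}(1+O(\beta^2))$, and in particular $S(\beta)\ge-\frac12$. It follows that
\begin{equation}\label{value}
\int_0^1\frac{\tau S(\beta)}{1+\tau S(\beta)}\dd\beta=\frac{\log(1+\tau)}{L-\phi'(0)}+O\Big(\frac1{L^3}\Big).
\end{equation}

\begin{lemma}\label{build}
Let $\cF=-\cF$ be a $Q$-separated set of $O(Q^2)$ real numbers $\lambda$ with $|\lambda|\ge T$, and let $b_\lambda=b_{-\lambda}$ belong to a fixed finite set of profiles. Suppose that $L=\log(|\cF|Q^2)+O(1)$ and
\begin{equation}\label{positive}
Q\sum_{\lambda\in\cF}b_\lambda(\xi-L)e^{i\lambda\xi}\ge-e^{\xi/2}\qquad(\xi\in\R).
\end{equation}
Then there is $\psi\in\cB$ such that $U(\lambda)=Q\log2/(L-\phi_\lambda'(0))+O(Q/L^3)$ whenever $\phi_\lambda(0)=1$.
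\end{lemma}

\begin{proof}
Take $a_\lambda=\sum_{j\ge1}(-1)^{j-1}s_\lambda^{*j}$ in Lemma \ref{crit}, so that $\widetilde a_\lambda=S_\lambda/(1+S_\lambda)$. For $\xi<2(L-B)$ only $j=1$ contributes, and $\varrho(\xi)\ge0$ by \eqref{positive}. For larger $\xi$ we have $\varrho(\xi)-1\ll|\cF|Q\,\xi e^{-\xi/2}\ll L/Q$, so again $\varrho(\xi)\ge0$. Now use \eqref{half} and \eqref{value} with $\tau=1$.
\end{proof}

\subsection{One point}
Let $\varepsilon>0$. We claim that there are an integer $N$ and profiles $b_k=b_{-k}$, for $0<|k|<N$, with
\begin{equation}\label{claim}
\phi_1(0)=1,\qquad\phi_1'(0)\ge c_1-\varepsilon,\qquad\sum_{0<|k|<N}b_k(v)e^{ik\vartheta}\ge-e^{(v+\varepsilon)/2}\quad(v,\vartheta\in\R).
\end{equation}
Granting this, Lemma \ref{build} applies with $\cF=\{kT:0<|k|<N\}$ and $L=2\log Q+\varepsilon$. It gives part (i) when $2\varepsilon<c_1-c'$.

To prove the claim, we start from
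\[
f_k(v)=\frac{N-|k|}{N-1}\,e^{v/2}\cos\big(\tfrac\pi2ke^v\big).
\]
The positivity of the Fej\'er kernel gives $\sum_{0<|k|<N}f_k(v)e^{ik\vartheta}\ge-\frac N{N-1}e^{v/2}$. Let $\chi\ge0$ be smooth and even, with integral $1$ and support in $[-\frac1N,\frac1N]$. The functions $f_k*\chi$ satisfy the same inequality with an extra factor $e^{1/(2N)}$, and we fix $N$ so that $\frac N{N-1}e^{1/(2N)}<e^{\varepsilon/2}$. We have
\[
(f_k*\chi)(v)=\frac{N-|k|}{N-1}\,e^{v/2}\int_0^\infty\chi(\log y)\,y^{-1/2}\cos\big(\tfrac\pi2ke^vy\big)\dd y,
\]
which is a Schwartz function of $v$. By the Mellin transform of the cosine, its transform for $k\ge1$ and $|\re z|<\frac12$ is
\[
\frac{N-k}{N-1}\,k^{z-1/2}\,\Psi(z)\int\chi(v)e^{zv}\dd v,\qquad\Psi(z)=\Big(\frac\pi2\Big)^{z-1/2}\,\Gamma\big(\tfrac12-z\big)\cos\Big(\frac\pi4-\frac{\pi z}2\Big).
\]
Since $|\Gamma(\frac12-iy)|^2=\pi/\cosh\pi y$ and $\frac{\Gamma'}{\Gamma}(\frac12)=-\gamma-2\log2$, we have $|\Psi(iy)|=1=\Psi(0)$ and $\Psi'(0)=c_1$. On the imaginary axis, the transforms with $k\ge2$ are thus bounded by $2^{-1/2}$. For $k=1$ the squared modulus equals $1$ at the origin, has negative second derivative there, and is bounded away from $1$ outside any neighbourhood of the origin.

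Now multiply each $f_k*\chi$ by $\Omega(v/B)$, where $\Omega\in C_c^\infty(\R)$, $0\le\Omega\le1$, and $\Omega=1$ near $0$. The lower bound for the sum over $k$ persists. As $B\to\infty$, the transforms and their first two derivatives converge uniformly on the imaginary axis. For $k=1$ the squared modulus is even, so for large $B$ its maximum is still at the origin. We divide all the functions by the value at $0$ of the transform with $k=1$, which tends to $1$. For large $B$ the resulting functions are profiles satisfying \eqref{claim}.

\subsection{Few points}
From now on $b$ is a fixed smooth even function supported in $[-1,1]$, with $0\le b\le1$ and $\int b=1$. Then $\pm b$ are profiles, $\phi(0)=1$ and $\phi'(0)=0$.

Let $N$ be the power of $2$ with $2R\le N<4R$. The Rudin--Shapiro signs $\epsilon_0,\dots,\epsilon_{N-1}$ satisfy $|\sum_n\epsilon_ne^{in\vartheta}|\le\sqrt{2N}$ for real $\vartheta$; see \cite{Ru}. After changing all of them if necessary, at least $R$ are equal to $+1$. Attach the profile $\epsilon_nb$ to the frequencies $\pm(T+nQ)$, and take $L=\log(8NQ^2)+1$. The left-hand side of \eqref{positive} vanishes for $\xi<L-1$, and has modulus at most $2Q\sqrt{2N}=e^{(L-1)/2}$. So Lemma \ref{build} applies and gives part (ii).

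\subsection{Many points}
The upper bound in part (iii) is Theorem \ref{T2}(i), which we proved uniformly in $\cB$. For $r\le2-2\theta$ the lower bound follows from part (ii). It remains to find, for any fixed $r$, as many as $Q^r$ points at which the constant $\log2/(4-2\theta)$ is nearly attained.

Fix $\varepsilon>0$, $0<\tau<1$, and an integer $n_0>r/\theta$. Then fix an integer $d>n_0$ so large that, with
\[
n=d+n_0,\qquad\delta=\frac{1-\theta+\varepsilon}{2d+2-n},
\]
we have $\delta n\le1-\theta+2\varepsilon$. Put $\sigma=Q^{-\delta}$, and let $q$ be a prime in $[Q^\theta/8,Q^\theta/4]$.

By the pigeonhole principle there are residues $u_1,\dots,u_d$ modulo $q$ that occur as the first $d$ power sums of at least $\binom qnq^{-d}\ge Q^r$ subsets of $\{0,\dots,q-1\}$ of size $n$. Following \cite{BP}, for $k\in\Z$ we consider
\[
\Gamma_k=\Big\{\by=(y_l)_{0\le l<q}\in\Z^q:\ \sum_ly_l=kn,\quad\sum_ly_l\,l^m\equiv ku_m\ (\mathrm{mod}\ q)\ \text{ for }1\le m\le d\Big\}.
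\]
The union $\Gamma$ of these sets is a subgroup of $\Z^q$, and it has finite index because it contains $nq\Z^q$. Let $\Gamma_k^*=\Gamma_k\cap\{0,\pm1\}^q$ and $|\by|=\sum|y_l|$. We record three facts.
\begin{itemize}
\item[(a)] At least $Q^r$ vectors in $\Gamma_1^*$ have $|\by|=n$.
\item[(b)] Every $\by\in\Gamma_k^*$ has $|\by|\ge|k|n$.
\item[(c)] Every non-zero $\by\in\Gamma_0^*$ has $|\by|\ge2d+2$.
\end{itemize}
Only (c) needs proof. The sets $\{l:y_l=1\}$ and $\{l:y_l=-1\}$ are disjoint, and they have the same size and the same first $d$ power sums modulo $q$. If their size were at most $d$, Newton's identities would force them to be equal.

We average the non-negative Riesz product $\prod_l(1+2\sigma\cos\vartheta_l)$ over translations by the characters of $\Z^q/\Gamma$. This shows that
\[
\sum_k\sum_{\by\in\Gamma_k^*}\sigma^{|\by|}\exp\Big(i\sum_ly_l\vartheta_l\Big)\ge0\qquad(\vartheta_l\in\R).
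\]
For $j\ge1$, the substitution $\vartheta_l=\big((T+H/2)/n+3^l\sqrt H\big)\xi+(j-1)\pi/n$ yields
\[
\Pi_j(\xi):=\sum_k(-1)^{(j-1)k}\sum_{\by\in\Gamma_k^*}\sigma^{|\by|}e^{i\lambda(\by)\xi}\ge0,\qquad\lambda(\by)=k\Big(T+\frac H2\Big)+\sqrt H\sum_ly_l3^l.
\]
Since $3^q\le H^{1/3}$, the last term has modulus at most $H/4$. By the uniqueness of balanced ternary expansions, the frequencies $\lambda(\by)$, including $\lambda(\mathbf 0)=0$, are $\sqrt H$-separated. They have modulus at least $T$ when $k\ne0$, and they lie in $[T,T+H]$ when $k=1$.

Let $\cF$ be the set of non-zero frequencies, let $L=2\log(2Q\sigma^{-n})+1$ and $s(\xi)=b(\xi-L)$, and for non-zero $\by\in\Gamma_k^*$ put
\[
a_{\lambda(\by)}=\sigma^{|\by|-n}\sum_{j\ge1}(-1)^{(j-1)k}\,\tau^js^{*j}.
\]
We check the hypotheses of Lemma \ref{crit}. Since $0\le s^{*j}\le1$ and $s^{*j}(\xi)=0$ for $\xi<j(L-1)$,
\[
\varrho(\xi)=1+Q\sigma^{-n}e^{-\xi/2}\sum_{j\ge1}\tau^js^{*j}(\xi)\big(\Pi_j(\xi)-1\big)\ge1-Q\sigma^{-n}\sum_{j\ge1}e^{-j(L-1)/2}\ge0.
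\]
By (b) and (c) we always have $|\by|\ge n$. So the bound
\[
|\widetilde a_{\lambda(\by)}(z)|\le\frac{\sigma^{|\by|-n}}{1-\tau}\,|S(z)|
\]
gives the required decay. For the inequality $Q\re\widetilde a_\lambda\le\frac12\log|\lambda|$ there are three cases.
\begin{itemize}
\item If $|\by|=n$, then $k=\pm1$ and $\widetilde a_\lambda=\tau S/(1+\tau S)$, so \eqref{half} applies.
\item If $k\ne0$ and $|\by|>n$, then $\widetilde a_\lambda\ll\sigma=o(1)$, while $\log|\lambda|\ge Q$.
\item If $k=0$, then (c) gives $Q\,\widetilde a_\lambda\ll Q\sigma^{2d+2-n}=Q^{\theta-\varepsilon}$, while $\log|\lambda|\ge\frac12Q^\theta$.
\end{itemize}
We thus obtain an element of $\cB$. At each of the frequencies provided by (a), formula \eqref{value} gives
\[
U(\lambda)=\big(\log(1+\tau)+o(1)\big)\frac QL\ge\left(\frac{\log(1+\tau)}{4-2\theta+4\varepsilon}+o(1)\right)\frac Q{\log Q}.
\]
Letting $\tau\to1$ and $\varepsilon\to0$ completes the proof of Theorem \ref{T4}. \qed

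\end{document}
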